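\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{remark}[subsection]{Remark}

\newcommand{\F}{{\bf F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\ft}{\mathfrak{t}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\td}{top}
\DeclareMathOperator{\sgn}{sgn}

\title[Vector invariants of permutation groups]{Sharp degree bounds for the vector invariants of permutation groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider a group $G$ permuting a basis of a vector space $V$ of dimension $n$ in characteristic $p$, and its invariants on $m$ copies of $V$. Let $q(j)$ be the largest power of $p$ dividing $j$, and let $a(j)$ be the last non-zero digit of $j$ in base $p$.

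For $m=1$, G\"obel showed that the invariants are generated in degrees at most $\max\{n,\binom n2\}$. We prove that for every $m$ they are generated in degrees at most
$$
 \max\Big\{n,\ \binom n2+(m-1)\sum_{j=1}^n (q(j)-1)\Big\}\,.
$$
For $n\ge4$ and $m\ge 2n^2$, we show that the best possible bound is
$$
 m\sum_{j=1}^n(q(j)-1)+\sum_{j=1}^n(a(j)-1)q(j)\,.
$$
This value is attained by the alternating group, and it is also the top degree of the vector coinvariants of the symmetric group. The degree bounds extend to all commutative coefficient rings.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a non-zero commutative ring and let $G$ be a subgroup of the symmetric group $\Sigma_n$, acting on $V=K^n$ by permuting coordinates. The diagonal action on the sum $m\,V$ of $m$ copies of $V$ gives an action on
$$
 K[m\,V]=K[x_{ij}\mid 1\le i\le n,\ 1\le j\le m]\,,\qquad \sigma(x_{ij})=x_{\sigma(i)j}\,.
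$$
The elements of $K[m\,V]^G$ are the vector invariants of $G$. The \emph{Noether number} $\beta(K[m\,V]^G)$ is the least $d$ such that this $K$-algebra is generated in degrees at most $d$. Our problem is to find the best bound for it in terms of $n$, $m$ and $K$.

For $m=1$ the problem was solved in 1995 by G\"obel \cite{Gobel}. His bound is $\max\{n,\binom n2\}$, for every $K$, and the alternating group $A_n$ attains it when $n\ge3$. Reimers and Sezer \cite{RS} showed that in characteristic $0$ the bound $\binom n2+1$ holds for all $m$. No bound independent of $m$ is possible over a field whose characteristic divides $|G|$, by a theorem of Richman \cite{Richman}.

The modular case is well understood for the full symmetric group. Campbell, Hughes and Pollack \cite{CHP} obtained the bound $\max\{n,m\binom n2\}$ for $\Sigma_n$. Fleischmann \cite{Fl98} lowered it to $\max\{n,m(n-1)\}$, and Rydh \cite{Rydh} then found the exact Noether number. For an arbitrary permutation group, the best bound we know of in the literature is still $\max\{n,m\binom n2\}$. It follows, for example, from the regularity theorem of Symonds \cite{Symonds}, using the elementary symmetric functions of each copy of $V$ as parameters.

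In this paper we determine the optimal bound for all $m\ge 2n^2$, and give a bound with the optimal coefficient of $m$ which is valid for every $m$. Fix a prime $p$. For $j\geq 1$ let $q(j)$ be the largest power of $p$ dividing $j$, and let $a(j)\in\{1,\dots,p-1\}$ be the residue of $j/q(j)$ modulo $p$. Put
$$
 \tau_p(n)=\sum_{j=1}^n (q(j)-1)\,,\qquad b_p(n)=\sum_{j=1}^n (a(j)-1)q(j)\,.
$$
Suppose $K$ is a field of characteristic $p$. We show in Theorem~\ref{first} that
$$
 \beta(K[m\,V]^G)\le\max\Big\{n,\ \binom n2+(m-1)\tau_p(n)\Big\}
$$
for all $G$ and $m$. This is G\"obel's bound when $m=1$ or $p>n$. In Theorem~\ref{sharp} we show that, for $n\ge4$ and $m\ge2n^2$,
$$
 \max_{G\le\Sigma_n}\beta(K[m\,V]^G)=\beta(K[m\,V]^{A_n})=\tau_p(n)\,m+b_p(n)\,.
$$
For a general ring $K$ one takes the maximum over the primes which are not units in $K$. We do not determine the optimal bound for $1<m<2n^2$, although for $m>n$ our upper and lower bounds differ by at most $\binom n2$. In the last section we prove that the Noether number of each individual permutation group is a linear function of $m$ for large $m$.

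To see the size of these numbers, note that
\begin{equation}\label{size}
 \tau_p(n)=(p-1)\sum_{k\ge1}p^{k-1}\Big\lfloor\frac n{p^k}\Big\rfloor\le\frac{p-1}{p}\,n\log_pn\le\frac12\, n\log_2n\,.
\end{equation}
So over $\Z$ the correct coefficient of $m$ has order $n\log n$. It is much smaller than $\binom n2$, but Fleischmann's coefficient $n-1$ does not extend from $\Sigma_n$ to its subgroups. For instance, if $n\ge4$ is a power of $2$ and $m\ge2n^2$, then
$$
 \beta(\Z[m\,V]^{A_n})=\tfrac12\,mn\log_2n\,.
$$

Our results also apply to the coinvariants of $\Sigma_n$, that is, to the quotient of $K[m\,V]$ by the ideal generated by the symmetric polynomials of positive degree. In characteristic $0$ or $p>n$ its top degree is $\binom n2$ for all $m$, see Domokos \cite[Lemma 3.1]{Domokos} and Kohls and Sezer \cite{KS}. Kohls and Sezer proved that for $p\le n$ the top degree tends to infinity with $m$. We show that it equals $\tau_p(n)m+b_p(n)$ for $m\ge2n^2$.

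\section{Preliminaries}

The orbit sums of monomials form a basis of $K[m\,V]^G$, so this ring is $K\otimes R$ with $R=\Z[m\,V]^G$. Its Noether number is the largest degree in which $K\otimes (R_+/R_+^2)$ is non-zero. Each graded piece of $R_+/R_+^2$ is a finite direct sum of cyclic groups. Writing $\beta_K=\beta(K[m\,V]^G)$, we therefore have
\begin{equation}\label{base}
 \beta_K=\max\big(\{\beta_\Q\}\cup\{\beta_{\F_p}\mid p\notin K^\times\}\big)\,,\qquad \beta_\Q\le\beta_{\F_p}\ \text{ for all }p\,.
\end{equation}
Unless a ring $K$ is mentioned, we work from now on over $\F=\F_p$.

\subsection{Notation}
We abbreviate $\tau=\tau_p$ and $b=b_p$, and put $T(n,m)=\tau(n)m+b(n)$. Throughout, we write
$$
 n=pr+a\,,\qquad 0\le a<p\,.
$$
Separating the multiples of $p$ from the other $j\le n$ gives
\begin{align}
 \tau(n)&=p\,\tau(r)+(p-1)r\,,\label{rectau}\\
 T(n,m)&=p\,T(r,m)+(p-1)rm+r\binom{p-1}2+\binom a2\,.\label{recT}
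\end{align}
Since $a(j)q(j)\le j$, we also have $\tau(n)+b(n)\le\binom n2$.

Let $P=\F[x_1,\dots,x_m]$ and $S=S(n,m)=\F[m\,V]=P^{\otimes n}$. The variable $x_{ij}$ lies in \emph{row} $i$ and \emph{column} $j$. The degrees in the individual columns define an $\N^m$-grading of $S$. For $f\in P$ and $I\subset\{1,\dots,n\}$ we put
$$
 f^{(i)}=f(x_{i1},\dots,x_{im})\,,\qquad \tr_I(f)=\sum_{i\in I}f^{(i)}\,,\qquad \tr(f)=\sum_{i=1}^nf^{(i)}\,.
$$
These operations are extended $S$-linearly to $S[x_1,\dots,x_m]$. The relative transfer from a subgroup $H$ to $G$ is denoted by $\Tr_H^G$.

Let $e_k(f)$ be the $k$th elementary symmetric function of $f^{(1)},\dots,f^{(n)}$. We use only the following invariants of $\Sigma_n$, all of degree at most $n$:
$$
 \E=\{e_{p^k}(\mu)\mid k\ge0,\ \mu\in P\text{ a monomial},\ 0<p^k\deg\mu\le n\}\,.
$$
We denote the top degree of a graded vector space $M$ by $\td(M)$, and set
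$$
 \fh=\fh(n,m)=\E S\,,\qquad t(n,m)=\td(S/\fh)\,.
$$
In particular $S(0,m)=\F$ and $t(0,m)=0$. Note that $\fh$ contains the corresponding ideal formed from any subset of the columns.

Let $\pi$ be a set of disjoint non-empty subsets of $\{1,\dots,n\}$, called its \emph{blocks}. Put $S_\pi=\F[z_{Ij}\mid I\in\pi,\ 1\le j\le m]$. We regard it as an $S$-module by means of the surjection
$$
 \rho_\pi:S\to S_\pi\,,\qquad
 \rho_\pi(x_{ij})=\begin{cases}z_{Ij}&\text{if }i\in I\in\pi,\\ 0&\text{if $i$ lies in no block.}\end{cases}
$$
We call $\pi$ a \emph{packing} if every block has exactly $p$ elements, and a \emph{maximal packing} if in addition there are $r$ blocks.

We say that a graded $S$-module $M$ is \emph{built from} a collection of pairs $(\pi,d)$ if it has a finite chain of graded submodules in which each successive quotient is a homomorphic image of one of the modules $S_\pi(-d)$. Here $S_\pi(-d)$ is $S_\pi$ with its generator placed in degree $d$. Every quotient of $M$ is then built from the same pairs, and for each homogeneous ideal $\fa$ we have
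\begin{equation}\label{built}
 \td(M/\fa M)\le\max_{(\pi,d)}\big(d+\td(S_\pi/\fa S_\pi)\big)\,.
\end{equation}
If $M$ and $M'$ involve disjoint sets of rows and are built from pairs $(\pi,d)$ and $(\pi',d')$, then $M\otimes_\F M'$ is built from the pairs $(\pi\cup\pi',d+d')$.

\medskip
The next lemma reduces our problem, for all $G$ at once, to the study of $t(n,m)$. Its proof uses the familiar device of working modulo transfers from smaller $p$-subgroups; compare \cite{Fl99}.

\begin{lemma}\label{reduction}
Let $G\le\Sigma_n$ and $\alpha\in\N^m$. If $S_\alpha\subset\fh$, then $S^G_\alpha\subset\E S^G$. Consequently $\beta(S^G)\le\max\{n,t(n,m)\}$.
\end{lemma}

\begin{proof}
We claim that $\Tr_Q^G(y)\in\E S^G$ whenever $Q\le G$ is a $p$-subgroup and $y\in S_\alpha$ is a monomial fixed by $Q$. We use induction on $|Q|$.

Write $S^Q=M\oplus M'$, where $M$ is spanned by the $Q$-fixed monomials and $M'$ by the $Q$-orbit sums of the other monomials. Let $\pi$ be the set of orbits of $Q$ on the rows. Monomials in the same $Q$-orbit have the same image under $\rho_\pi$, so $\rho_\pi(M')=0$. On the other hand, $\rho_\pi$ maps $M$ isomorphically onto $B=\F[z_{Ij}^{|I|}]$. In particular $\rho_\pi(\E)\subset B$. As $B$ is a direct summand of the $B$-module $S_\pi$, and $y\in\fh$, we get
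$$
 \rho_\pi(y)\in\rho_\pi(\E)S_\pi\cap B=\rho_\pi(\E)B\,.
$$
Hence $y=\sum_{e\in\E}eh_e+u$ with $h_e\in M$ and $u\in M'_\alpha$. Now $u$ is a linear combination of elements $\Tr_{Q'}^Q(y')$, where $Q'$ is a proper subgroup of $Q$ and $y'\in S_\alpha$ is a monomial fixed by $Q'$. Applying $\Tr_Q^G$ proves the claim.

If $Q$ is a Sylow $p$-subgroup of the stabilizer of $y$, then $\Tr_Q^G(y)$ is a non-zero multiple of the orbit sum of $y$. This gives the first assertion. The second follows because a homogeneous element of $\E S^G$ of degree greater than $n$ is decomposable.
\end{proof}

\section{A degree bound}

Here we use linear relations among traces to break $S/\fh$ into pieces indexed by packings. On each piece the problem for $n$ rows becomes the Frobenius image of the problem for at most $n/p$ rows.

For $w=(w_1,\dots,w_n)\in\F^n$, let $\ft_w\subset S$ be the ideal generated by the sums $\sum_iw_if^{(i)}$ with $f\in P_+$. It also contains these sums for every $f\in S[x_1,\dots,x_m]$ with zero constant term. We write $\ft=\ft_{(1,\dots,1)}$. Define ideals
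$$
 D_1=(x_{1j}\mid 1\le j\le m)\,,\qquad D_i=(x_{1j}-x_{ij}\mid 1\le j\le m)\quad (2\le i\le n)\,.
$$
Our first type of relation is a variant of the identity in Benson's version of Fogarty's proof of Noether's bound, see \cite[Lemma 3.8.1]{DK}.

\begin{lemma}\label{firsttype}
We have $\ft\subset\fh$. If $w_1\ne0$, then $D_1D_2\cdots D_n\subset\ft_w$.
\end{lemma}

\begin{proof}
Let $\ell_1,\dots,\ell_n\in\{x_1,\dots,x_m\}$ and let $\mu\in P_+$ be a monomial. The polynomial $\mu\prod_{i=1}^n(\ell_i-\ell_i^{(i)})$ vanishes at every row, so its trace is zero. Expanding, we see that $\tr(\mu\ell_1\cdots\ell_n)$ is an $S$-linear combination of traces of monomials of smaller positive degree. Thus $\ft$ is generated by the traces of monomials of degrees $1,\dots,n$, and these belong to $\E$.

Similarly, $f=\ell_1\prod_{i=2}^n(\ell_i-\ell_i^{(i)})$ vanishes at every row except the first. Therefore $\ft_w$ contains $w_1\ell_1^{(1)}\prod_{i=2}^n(\ell_i^{(1)}-\ell_i^{(i)})$.
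\end{proof}

\begin{proposition}\label{filtration}
The module $S/\ft$ is built from pairs $(\pi,d)$ in which $\pi$ is a packing, with $s$ blocks say, and
$$
 d\le\binom n2-p\binom s2-(p-1)s\,.
$$
\end{proposition}

\begin{proof}
For $\nu\ge1$ and $1\le k\le p-1$, put $C(\nu,k)=S(\nu,m)/\ft_{(k,1,\dots,1)}$, and put $C(0,1)=\F$. Thus $S/\ft=C(n,1)$. In $C=C(\nu,k)$ consider the chain
$$
 C\supset D_2C\supset D_2D_3C\supset\dots\supset D_2\cdots D_\nu C\supset0\,.
$$
For $2\le i\le\nu$, the quotient $D_2\cdots D_{i-1}C/D_2\cdots D_iC$ is generated in degree $i-2\le\nu-2$ and is killed by $D_i$. The last term $D_2\cdots D_\nu C$ is generated in degree $\nu-1$, and is killed by $D_1$ by Lemma~\ref{firsttype}. Refine the chain so that its quotients are cyclic. Each of them is then a shifted quotient of some $C/D_iC$, and there are three possibilities.
\begin{itemize}
\item[(a)] $i\ge2$ and $k+1<p$. Rows $1$ and $i$ are identified, $C/D_iC\cong C(\nu-1,k+1)$, and the shift is at most
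$$\nu-2=\tbinom\nu2-\tbinom{\nu-1}2-1\,.$$
\item[(b)] $i\ge2$ and $k+1=p$. Rows $1$ and $i$ are identified, and the resulting row drops out of the relations. So $C/D_iC\cong P\otimes C(\nu-2,1)$, and the shift is at most
$$\nu-2=\tbinom\nu2-\tbinom{\nu-2}2-1-(\nu-2)\,.$$
\item[(c)] $i=1$. Row $1$ is set to zero, $C/D_1C\cong C(\nu-1,1)$, and the shift is
$$\nu-1=\tbinom\nu2-\tbinom{\nu-1}2\,.$$
\end{itemize}

Start with $C(n,1)$ and repeat this construction until $\nu=0$, carrying along the factors $P$. At each stage, the first row of $C(\nu,k)$ stands for $k$ original rows which have been identified, and each of its other rows stands for one original row. Each factor $P$ stands for a block of $p$ original rows. The remaining original rows have been set to zero. Hence $S/\ft$ is built from pairs $(\pi,d)$, where $\pi$ is the packing produced by a sequence of steps (a), (b), (c), and $d$ is the sum of their shifts.

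In this sum the binomial coefficients telescope to $\binom n2$. Forming a block takes $p-1$ steps of types (a) and (b), and each such step subtracts $1$. If a step (b) is followed by $u$ further steps (b), then $\nu-2\ge pu$ at that step, since the later blocks are made from the $\nu-2$ remaining rows. As $u$ takes the values $0,1,\dots,s-1$, the bound on $d$ follows.
\end{proof}

\begin{lemma}\label{frobenius}
Let $\pi$ be a packing with $s$ blocks, and identify $S_\pi$ with $S(s,m)$. Then $\fh S_\pi$ contains $h^p$ for every $h\in\fh(s,m)$, and
$$
 \td(S_\pi/\fh S_\pi)\le p\,t(s,m)+(p-1)sm\,.
$$
\end{lemma}

\begin{proof}
For a monomial $\mu\in P_+$, the map $\rho_\pi$ sends $\prod_{i=1}^n(1+X\mu^{(i)})$ to $\prod_{I\in\pi}(1+X\mu^{(I)})^p$. Hence $\rho_\pi(e_{p^{k+1}}(\mu))=e_{p^k}(\mu)^p$. If $p^k\deg\mu\le s$, then $p^{k+1}\deg\mu\le n$, which gives the first assertion. Every monomial of $S_\pi$ has the form $z^\gamma y^p$, with all exponents in $\gamma$ less than $p$. It lies in $\fh S_\pi$ as soon as $\deg y>t(s,m)$.
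\end{proof}

\begin{theorem}[G\"obel's bound for vector invariants]\label{first}
For all $m\ge1$ we have $t(n,m)\le\binom n2+(m-1)\tau_p(n)$. Consequently, for every commutative ring $K\neq0$ and every $G\le\Sigma_n$,
$$
 \beta(K[m\,V]^G)\le\max\Big\{n,\ \binom n2+(m-1)\tau_K(n)\Big\}\,,
$$
where $\tau_K(n)$ is the maximum of $\tau_p(n)$ over the primes $p\notin K^\times$, or is $0$ if there are no such primes.
\end{theorem}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. Let $(\pi,d)$ be a pair from Proposition~\ref{filtration}, with $s$ blocks. By induction and \eqref{rectau},
\begin{equation}\label{piece}
\begin{split}
 d+p\,t(s,m)+(p-1)sm&\le\binom n2+(m-1)\big(p\,\tau(s)+(p-1)s\big)\\
 &=\binom n2+(m-1)\tau(ps)\,.
\end{split}
\end{equation}
Since $\ft\subset\fh$ and $\tau(ps)\le\tau(n)$, the first assertion follows from \eqref{built} and Lemma~\ref{frobenius}. Lemma~\ref{reduction} now gives the second for $K=\F_p$. The general case follows from \eqref{base}, where we bound $\beta_\Q$ by using a prime $p>n$.
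\end{proof}

\section{Relations of a second type and a better bound for large $m$}

We now lower the constant term in Theorem~\ref{first} when $m$ is large. For this we need relations which isolate the trace over a single block. In the three lemmas below we assume $n\ge p$, and we put
$$
 \delta=\binom n2\,,\qquad N=3\delta\,.
$$

For a maximal packing $\pi$, define
$$
 \fc_\pi=\fh+(\tr_I(f)\mid I\in\pi,\ f\in P_+)\,.
$$
Say that $\pi$ \emph{separates} two rows if some block contains exactly one of them. Assign a column $c=c(\{i,i'\})$ to each separated pair of rows, using different columns for different pairs, and form the product
$$
 \epsilon_\pi=\prod(x_{ic}-x_{i'c})
$$
over the separated pairs $i<i'$. This involves at most $\delta$ columns. Let $\fe$ be the ideal generated by the $\epsilon_\pi$, for all maximal packings and all such assignments of columns.

\begin{lemma}\label{secondtype}
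We have $\epsilon_\pi\fc_\pi\subset\fh$. Hence $\fe\cdot\bigcap_\pi\fc_\pi\subset\fh$.
\end{lemma}

\begin{proof}
Fix $I\in\pi$. In $S[x_1,\dots,x_m]$ define
$$
 u_i=\prod_{i'\notin I}(x_c-x_{i'c})\quad(i\in I)\,,\qquad
 \epsilon=\prod_{i\in I}u_i^{(i)}\,,\qquad u=\epsilon-\prod_{i\in I}(u_i^{(i)}-u_i)\,,
$$
where $c=c(\{i,i'\})$. All the $u_i$ vanish at the rows outside $I$, and so $u$ does too. At each row in $I$ the last product vanishes, and $u$ takes the value $\epsilon$. Thus $\epsilon\tr_I(f)=\tr(uf)\in\ft\subset\fh$ for all $f\in P_+$. Finally, $\epsilon$ divides $\epsilon_\pi$.
\end{proof}

\begin{lemma}\label{modc}
Suppose $m\ge1$ and $t(s,m)\le T(s,m)$ for $0\le s\le r$. Then $\td(S/\fc_\pi)\le T(n,m)$ for every maximal packing $\pi$.
\end{lemma}

\begin{proof}
Let $J$ be the set of the $a$ rows lying in no block. Since $\ft\subset\fh$, the ideal $\fc_\pi$ also contains $\tr_J(f)$ for $f\in P_+$. Apply Proposition~\ref{filtration} to each block and to $J$, and take the tensor product. We find that $S/\fc_\pi$ is built from pairs $(\pi',d)$, where $\pi'\subset\pi$ has $s\le r$ blocks and
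\begin{align*}
 d&\le s\binom{p-1}2+(r-s)\binom p2+\binom a2\\
 &=r\binom{p-1}2+\binom a2+(p-1)(r-s)\,.
\end{align*}
We have $t(s,m)\le T(s,m)\le T(r,m)$ and $(r-s)+sm\le rm$. By Lemma~\ref{frobenius},
$$
 d+\td(S_{\pi'}/\fh S_{\pi'})\le r\binom{p-1}2+\binom a2+p\,T(r,m)+(p-1)rm\,.
$$
The right side is $T(n,m)$ by \eqref{recT}, and we conclude by \eqref{built}.
\end{proof}

\begin{lemma}\label{mode}
If $m=N$, then $\td(S/(\fh+\fe))<\tau(n)N-\delta$.
\end{lemma}

\begin{proof}
We apply \eqref{built} to the pairs $(\pi,d)$ of Proposition~\ref{filtration}. If $\pi$ has $s<r$ blocks, then $\tau(ps)\le\tau(n)-1$. By Lemma~\ref{frobenius} and \eqref{piece}, such a pair contributes at most
$$
 \delta+(N-1)(\tau(n)-1)\le\tau(n)N-2\delta\,.
$$

Now let $\pi$ be maximal. Let $z^\gamma\in S_\pi$ be a monomial with all exponents less than $p$. Call a column \emph{full} if all $r$ exponents of $z^\gamma$ in that column equal $p-1$. Suppose there are at least $\delta$ full columns, and choose $\epsilon_\pi$ using only these. Then $\rho_\pi(\epsilon_\pi)$ is a product of non-zero linear forms from different columns. If $v$ is a monomial occurring in it, then $v$ divides $z^\gamma$. Every term of $(z^\gamma/v)\rho_\pi(\epsilon_\pi)$ other than the multiple of $z^\gamma$ has an exponent equal to $p$. Hence $z^\gamma\in\fe S_\pi+(z_{Ij}^p)$.

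By the graded Nakayama lemma, $S_\pi/\fe S_\pi$ is therefore generated as a module over $\F[z_{Ij}^p]$ by the $z^\gamma$ with fewer than $\delta$ full columns. These have degree at most $(p-1)rN-(N-\delta+1)$. Using the first assertion of Lemma~\ref{frobenius}, we obtain
$$
 \td\big(S_\pi/(\fh+\fe)S_\pi\big)\le p\,t(r,N)+(p-1)rN-(N-\delta+1)\,.
$$
By \eqref{piece}, the pair $(\pi,d)$ contributes at most
$$
 \delta+(N-1)\tau(n)-(N-\delta+1)<\tau(n)N-\delta\,,
$$
as required.
\end{proof}

\begin{theorem}\label{second}
If $m\ge2n^2$, then $t(n,m)\le T(n,m)$.
\end{theorem}

\begin{proof}
For $n<p$ we have $\tau(n)=0$ and $b(n)=\binom n2$, so Theorem~\ref{first} applies. Let $n\ge p$ and use induction on $n$. Write $\tau=\tau(n)\ge1$ and $b=b(n)$. Then
$$
 m-N\ge n^2/2\ge\max\{2r^2,\delta\}\qquad\text{and}\qquad\delta\ge b+1\,.
$$

Suppose that $y\notin\fh$ is a monomial of degree $\tau m+b+1$. Let $d_1\le\dots\le d_m$ be its column degrees. Since $t(n,1)\le\delta$, we have $d_m\le\delta$. If $d_1+\dots+d_N>\tau N$, then $d_j\ge\tau+1$ for all $j\ge N$, and so
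$$
 \deg y>\tau m+(m-N)\ge\tau m+b+1\,,
$$
which is false. Thus the $N$ smallest column degrees have sum at most $\tau N$. The $N$ largest have sum greater than $\tau N$, because the average column degree exceeds $\tau$. Pass from the first set of columns to the second by exchanging one column at a time. Each exchange alters the sum by at most $\delta$. Hence some set of $N$ columns has total degree in the interval $(\tau N-\delta,\tau N]$.

Write $y=y_0y_1$, where $y_1$ is the part of $y$ in these $N$ columns. By Lemma~\ref{mode}, $y_1\in\fh+\fe$. The monomial $y_0$ lies in the other $m-N$ columns and has degree greater than $T(n,m-N)$. Since $m-N\ge2r^2$, the induction hypothesis allows us to apply Lemma~\ref{modc} to those columns. It shows that $y_0\in\fc_\pi$ for every maximal packing $\pi$. Now Lemma~\ref{secondtype} gives $y\in\fh$, a contradiction.
\end{proof}

\section{The alternating group and the sharp bound}

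To show that Theorem~\ref{second} cannot be improved, we construct a linear form on $S$ from Wronskians and a variant of the Cartier operator. We then use it to detect an indecomposable invariant of $A_n$.

Let $\partial=\partial/\partial x_1$. For $f_1,\dots,f_k\in P$ let
$$
 W_k(f_1,\dots,f_k)=\det(\partial^{\,i-1}f_j)_{1\le i,j\le k}\,,\qquad W_0=1\,.
$$
The Wronskian $W_k$ is alternating, is multilinear over $\ker\partial$, and lowers total degree by $\binom k2$. By the Leibniz rule,
$$
 W_k(ff_1,\dots,ff_k)=f^kW_k(f_1,\dots,f_k)\,.
$$
Also $W_k(1,x_1,\dots,x_1^{k-1})=\prod_{i<k}i!$ is non-zero for $k\le p$.

Define a linear map $\theta:P\to P$ by
$$
 \theta\big(\mu^p(x_2\cdots x_m)^{p-1}\big)=\mu
$$
for each monomial $\mu$, and by sending all monomials not of this form to $0$. Put $\Phi=\theta\circ W_p$.

We define multilinear forms $\phi_n:P^n\to\F$ recursively, by $\phi_0=1$ and
\begin{equation}\label{phi}
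 \phi_n(f_1,\dots,f_n)=\sum_\pi\sgn(\pi)\,\phi_r\big(\Phi(f_{I_1}),\dots,\Phi(f_{I_r})\big)\,W_a(f_J)(0)\,.
\end{equation}
Here $\pi=\{I_1,\dots,I_r\}$ runs over the maximal packings, $J$ is the set of remaining rows, and $f_I$ is the list of the $f_i$, $i\in I$, in increasing order of $i$. The sign is that of the permutation obtained by listing $I_1,\dots,I_r,J$, each in increasing order. We also regard $\phi_n$ as a linear form on $S=P^{\otimes n}$.

\begin{lemma}\label{harmonic}
The form $\phi_n$ is well defined and alternating. It vanishes on the ideal $S_+^{\Sigma_n}S$, and in every degree other than $T(n,m)$.
\end{lemma}

\begin{proof}
We use induction on $n$. Interchanging two blocks multiplies $\sgn(\pi)$ by $(-1)^p$, which is $-1$ in $\F$. Since $\phi_r$ is alternating, the terms of \eqref{phi} do not depend on the numbering of the blocks. Suppose $f_i=f_{i'}$ with $i\ne i'$. A packing is fixed by the transposition $(i\ i')$ only if $i$ and $i'$ lie in one block or both lie in $J$, and then its term vanishes. The other terms cancel in pairs. So $\phi_n$ is alternating.

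The map $\Phi$ produces elements of degree $d$ only from total degree
$$
 pd+(p-1)(m-1)+\binom p2=pd+(p-1)m+\binom{p-1}2\,.
$$
The assertion about degrees therefore follows from \eqref{recT}.

Let $f=\sum_\mu c_\mu\mu$ be a polynomial with coefficients in any commutative $\F$-algebra, and extend all our maps linearly over that algebra. Put $\tilde f=\sum_\mu c_\mu^p\mu$. Then $\theta(f^ph)=\tilde f\theta(h)$, and so
$$
 \Phi(ff_1,\dots,ff_p)=\tilde f\,\Phi(f_1,\dots,f_p)\,.
$$
Since $\tilde f(0)^rf(0)^a=f(0)^n$, induction gives
$$
 \phi_n(ff_1,\dots,ff_n)=f(0)^n\phi_n(f_1,\dots,f_n)\,.
$$
Now take the $c_\mu$ to be indeterminates. Every $\Sigma_n$-orbit sum of positive degree is, for suitable $f$, the coefficient in $f^{(1)}\cdots f^{(n)}$ of a monomial in the $c_\mu$ different from $c_1^n=f(0)^n$. Comparing coefficients shows that $\phi_n$ vanishes on all multiples of this orbit sum.
\end{proof}

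\begin{lemma}\label{nonzero}
If $m>n$, then $\phi_n\ne0$.
\end{lemma}

\begin{proof}
If $r=0$, evaluate at $1,x_1,\dots,x_1^{n-1}$. Let $r\ge1$. By induction there are monomials with $\phi_r(\mu_1,\dots,\mu_r)\ne0$. Fix a maximal packing $\pi=\{I_1,\dots,I_r\}$, with $J$ the set of remaining rows.

A \emph{transversal} is a set consisting of one element from each block. Choose transversals $Y_2,\dots,Y_m$ among which occur all those differing from $Y_2$ in exactly one block. This is possible since $1+r(p-1)\le n\le m-1$. If $i$ is the $k$th element of its block, or of $J$, put
$$
 f_i=x_1^{k-1}\prod_{j\,:\,i\in Y_j}x_j^{p-1}\,.
$$
When $i$ is the first element of $I_s$, we further multiply $f_i$ by $\mu_s^p$.

Suppose that $I$ is a set of $p$ rows with $\Phi(f_I)\ne0$. The exponent of $x_j$ shows that $|I\cap Y_j|\equiv1\pmod p$ for each $j\ge2$. Comparing $Y_2$ with the transversals which differ from it in one block, we see that $I$ contains all or none of each block. Since $I$ meets $Y_2$ and has $p$ elements, it is a block of $\pi$. So only the term of $\pi$ survives in \eqref{phi}. In that term $\Phi(f_{I_s})$ is a non-zero scalar multiple of $\mu_s$, and $W_a(f_J)$ is a non-zero constant. Hence $\phi_n(f_1,\dots,f_n)\ne0$.
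\end{proof}

\begin{proposition}\label{lower}
If $n\ge4$ and $m>n$, then $S^{A_n}$ has an indecomposable element of degree $T(n,m)$.
\end{proposition}

\begin{proof}
Write $R=S^{A_n}$ and $\Tr=\Tr_1^{A_n}$. Since $\phi_n$ is invariant under $A_n$, we may define a linear form $\lambda$ on $R$ by sending the orbit sum of each monomial $y$ to $\phi_n(y)$. By Lemmas~\ref{harmonic} and~\ref{nonzero}, $\lambda$ is non-zero in degree $T(n,m)>0$. It suffices to show that $\lambda(R_+^2)=0$.

If two rows of $y$ have the same exponents, then $\phi_n(y)=0$, and the orbits of $y$ under $A_n$ and $\Sigma_n$ coincide. Otherwise the $A_n$-orbit sum of $y$ is $\Tr(y)$, and its $\Sigma_n$-orbit sum is $\Tr(y)+\Tr(\sigma y)$ for a transposition $\sigma$. It follows that
$$
 R=S^{\Sigma_n}+\Tr(S)\,,\qquad \lambda(S^{\Sigma_n})=0\,,\qquad\lambda\circ\Tr=\phi_n\,.
$$
For $h\in S_+^{\Sigma_n}$ we have $\lambda(h\Tr(y))=\phi_n(hy)=0$. Hence $\lambda(S_+^{\Sigma_n}R)=0$.

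If $p$ is odd, each element of $R_+$ is the sum of a symmetric and an antisymmetric element of $R_+$. The product of two antisymmetric elements is symmetric, so we are done.

If $p=2$, it remains to show that $\lambda(\Tr(y')\Tr(y))=\phi_n(\Tr(y')y)$ vanishes. In this case $\Phi(f_1,f_2)=\theta(\partial(f_1f_2))$ and $W_1(f)(0)=f(0)$. So the term of $\pi$ in \eqref{phi} factors through $\rho_\pi$. As $n\ge4$, the packing $\pi$ has at least two blocks. The product of the transpositions of two blocks is an involution $\sigma\in A_n$ with $\rho_\pi\circ\sigma=\rho_\pi$. Therefore $\rho_\pi(\Tr(y'))=0$, which finishes the proof.
\end{proof}

\begin{theorem}[The sharp bound]\label{sharp}
Let $n\geq 1$ and $m\ge2n^2$.
\begin{itemize}
\item[(a)] Over any field of characteristic $p$, the coinvariants of $\Sigma_n$ on $m\,V$ have top degree $\tau_p(n)m+b_p(n)$.
\item[(b)] Let $n\ge4$, and let $K$ be a commutative ring in which some prime is not a unit. Then
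$$
 \max_{G\le\Sigma_n}\beta(K[m\,V]^G)=\beta(K[m\,V]^{A_n})=\max_{p\notin K^\times}\big(\tau_p(n)m+b_p(n)\big)\,.
$$
\end{itemize}
\end{theorem}

\begin{proof}
By extension of scalars and \eqref{base}, we may work over $\F_p$. The top degree of $S/S_+^{\Sigma_n}S$ is at most $t(n,m)$, and hence at most $T(n,m)$ by Theorem~\ref{second}. It is at least $T(n,m)$ by Lemmas~\ref{harmonic} and~\ref{nonzero}. This proves (a).

In (b) we have $T(n,m)\ge n$, since $T(n,m)=\binom n2$ if $p>n$ and $T(n,m)\ge m$ otherwise. Lemma~\ref{reduction} and Theorem~\ref{second} give $\beta(S^G)\le T(n,m)$ for all $G$. Equality holds for $A_n$ by Proposition~\ref{lower}.
\end{proof}

\begin{remark}
If $n\ge 4$ is a power of $2$, then $\tau_2(n)=\frac12n\log_2n$ and $b_2(n)=0$. For odd $p$ the last inequality in \eqref{size} is strict, and $b_p(n)<m$. So for $K=\Z$ the maximum in (b) occurs at $p=2$, which gives the example in the introduction.
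\end{remark}

\section{The Noether number of a fixed permutation group}

We close by showing that the eventual linearity seen for $A_n$ holds for every permutation group.

\begin{theorem}
Let $G\le\Sigma_n$ and let $K\ne0$ be a commutative ring. There are integers $c$ and $c'$, with $0\le c\le\tau_K(n)$, such that $\beta(K[m\,V]^G)=cm+c'$ for all sufficiently large $m$.
\end{theorem}

\begin{proof}
Call a monomial of positive degree \emph{essential} if its orbit sum is indecomposable. The Noether number is the largest degree of an essential monomial. By the $\N^m$-grading, being essential depends only on the multiset of non-zero columns $v\in\N^n$ of the exponent matrix, and not on $m$. Write $|v|$ for the sum of the entries of $v$. Since $t(n,1)\le\binom n2$, Lemma~\ref{reduction} shows that over every $\F_p$ all invariants with a column degree greater than $\max\{n,\binom n2\}$ are decomposable. The same then holds over $\Z$, and so over $K$. Thus only finitely many columns $v$ occur in essential monomials.

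Suppose that columns $j$ and $j'$ of a monomial $y$ are equal and non-zero, and let $y'$ be obtained by deleting column $j'$. The substitution $x_{ij}\mapsto x_{ij}x_{ij'}$, $1\le i\le n$, is an equivariant algebra homomorphism. It sends decomposable invariants to decomposable invariants, and the orbit sum of $y'$ to that of $y$. So if $y$ is essential, then so is $y'$.

Now fix the set $Y$ of non-zero columns which occur, and describe a monomial by their multiplicities $u\in\Z_{>0}^Y$. We have shown that the essential $u$ form a downward closed set. By Dickson's lemma, such a set is a finite union of boxes
$$
 \{u\mid 1\le u_v\le k_v\text{ for all }v\in Y\}\,,\qquad k_v\in\Z_{>0}\cup\{\infty\}\,.
$$
On each box we maximize $\sum_vu_v|v|$ subject to $\sum_vu_v\le m$. If every $k_v$ is finite, the maximum is constant for large $m$. Otherwise let $\kappa$ be the largest $|v|$ with $k_v=\infty$. For large $m$ the maximum is then
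$$
 \kappa m+\sum_{|v|>\kappa}k_v(|v|-\kappa)+\sum_{|v|<\kappa}(|v|-\kappa)\,.
$$
So for large $m$ the Noether number is the largest of finitely many linear functions with integer coefficients, and it eventually agrees with one of them. The upper bound on $c$ follows from Theorem~\ref{first}.
\end{proof}

\end{document}
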